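\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\eS}{\widehat{S}}
\newcommand{\aS}{\widetilde{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Weighted enumeration of affine Bruhat chains]{Product formulas for weighted chains in the affine Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaetz and Gao found one-parameter families of weights for which the Bruhat order on $S_n$ has weighted chain count $\binom n2!$. We show that their theorem is the case $\mu=0$ of a product formula in the affine Bruhat order, indexed by dominant vectors $\mu\in\Z^n$, and we determine exactly which of their four-parameter weights satisfy it. We prove a second product formula, valid on a three-parameter family, for a class of posets containing the circular Bruhat order. We also extend their deformation of Stembridge's identity to finite and affine parabolic quotients, and their strong order Macdonald identity to all affine permutations.
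\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

For $n\geq 2$, let $\eS_n$ be the group of bijections $w:\Z\to\Z$ with $w(i+n)=w(i)+n$, under the strong Bruhat order (Section \ref{sec:background} contains the definitions). We write $w=[w(1),\ldots,w(n)]$, so that $S_n\subset\eS_n$. If $\wt$ is a function on covering relations, we set
\[
m_{\wt}(v,w):=\sum_{v=u_0\lessdot u_1\lessdot\cdots\lessdot u_k=w}\ \prod_{i=1}^k\wt(u_{i-1}\lessdot u_i).
\]
Each $w$ lies above a unique minimal element $v$, and for this $v$ we abbreviate $m_{\wt}(v,w)$ to $m_{\wt}(w)$. Thus $m_{\wt}(w)=m_{\wt}(e,w)$ when $w\in S_n$.

Our weights are built from four statistics, introduced for $S_n$ by Gaetz and Gao \cite{GG}.

\begin{definition} \label{def:weights}
For a covering relation $v\lessdot w=vt_{ij}$ in $\eS_n$ with $i<j$, let
\begin{align*}
a&=\#\{k<i \mid v(i)<v(k)<v(j)\}, & b&=\#\{i<k<j\mid v(k)>v(j)\},\\
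c&=\#\{k>j \mid v(i)<v(k)<v(j)\}, & d&=\#\{i<k<j\mid v(k)<v(i)\},
\end{align*}
where $k$ ranges over $\Z$. Given parameters $z_A,z_B,z_C,z_D,z$ and $\alpha_i=\alpha_{i+n}$, put
\begin{align*}
f(v\lessdot w)&:=1+az_A+bz_B+cz_C+dz_D,\\
g(v\lessdot w)&:=\alpha_i+\cdots+\alpha_{j-1}+(b-d)z.
\end{align*}
Throughout, $\zeta:=z_A+z_B-1$ and $\kappa:=\alpha_0+\cdots+\alpha_{n-1}$.
\end{definition}

At $z=0$ the weights $g$ are the \emph{Chevalley weights}, whose chain counts were studied by Stembridge \cite{Stembridge} and by Postnikov and Stanley \cite{PS}. The weights $1+2b$ are the \emph{code weights} of \cite{duality}. The main theorem of \cite{GG} states that, for the longest permutation $w_0\in S_n$,
\begin{equation} \label{eq:GG}
m_f(w_0)=\binom n2!\quad\text{if }\{z_A,z_B,z_C,z_D\}=\{0,0,z,2-z\}\text{ as multisets.}
\end{equation}
Since then, Gaetz and Tung \cite{GT} have adapted the code weights to $132$-avoiding intervals in $S_n$. In the affine setting, Goel, McGough and Perkinson \cite{GMP} have shown that the maximal chains of the circular Bruhat order (the poset of positroid cells in $\mathrm{Gr}(k,n)$) have total Chevalley weight
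\begin{equation} \label{eq:GMP}
\#\{\text{standard Young tableaux of shape }k\times(n-k)\}\cdot\kappa^{k(n-k)}.
\end{equation}

We show that both (\ref{eq:GG}) and (\ref{eq:GMP}) are governed by one product. Call $\mu\in\Z^n$ \emph{dominant} if $\mu_1\geq\cdots\geq\mu_n$, and for such $\mu$ define
\[
H_\mu(\kappa,z):=\prod_{k=1}^{n-1}\left(\prod_{r=1}^{k}\prod_{s=1}^{n-k}\frac{\kappa+(r-s)z}{r+s-1}\right)^{\mu_k-\mu_{k+1}}.
\]
For $\nu\in\Z^n$ let $\tau_\nu=[1+n\nu_1,\ldots,n+n\nu_n]$ be the corresponding \emph{translation}. The role of $w_0$ is played by
\[
w_\mu:=w_0\tau_\mu=[n+n\mu_1,\ n-1+n\mu_2,\ \ldots,\ 1+n\mu_n],
\]
the longest element of $S_n\tau_\mu S_n$. It has length $\binom n2+\sum_{i<j}(\mu_i-\mu_j)$.

\begin{theorem} \label{thm:main}
Let $z_A,z_B,z_C,z_D\in\C$. The identity
\[
m_f(w_\mu)=\ell(w_\mu)!\cdot H_\mu(n,\zeta)
\]
holds for all $n\geq2$ and all dominant $\mu\in\Z^n$ if and only if
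\[
z_A+z_B+z_C+z_D=2\qquad\text{and}\qquad z_Az_D=z_Bz_C=0.
\]
\end{theorem}

The case $\mu=0$ gives all of (\ref{eq:GG}); see Example \ref{ex:specializations}. When the chains end at translations instead, none of the four parameters needs to vanish. We write $S_n\mu$ for the set of distinct rearrangements of $\mu$.

\begin{theorem} \label{thm:hyperplane}
Let $z_A,z_B,z_C,z_D\in\C$. The identity
\[
\sum_{\nu\in S_n\mu}m_f(\tau_\nu)=\ell(\tau_\mu)!\cdot H_\mu(n,\zeta)
\]
holds for all $n\geq2$ and all dominant $\mu$ if and only if $z_A+z_B+z_C+z_D=2$. Moreover, for all values of the $\alpha_i$ and $z$,
\begin{equation} \label{eq:translations}
\sum_{\nu\in S_n\mu}m_g(\tau_\nu)=\ell(\tau_\mu)!\cdot H_\mu(\kappa,z).
\end{equation}
\end{theorem}

Theorem \ref{thm:chevalley} extends \cite[Theorem 1.3]{GG} to all $\mu$ and to parabolic quotients. For $J\subseteq\{1,\ldots,n-1\}$, let $\eS_n^J$ be the set of $w$ with $w(i)<w(i+1)$ for all $i\in J$, and let $m^J_g(w)$ be the part of $m_g(w)$ coming from chains inside $\eS_n^J$. Let $w_\mu^J$ be the shortest element of the coset $w_\mu\langle s_i\mid i\in J\rangle$. For $1\leq i\leq n$, let $\sigma_i$ be the least integer $r\geq0$ with $i+r\notin J$.

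\begin{theorem} \label{thm:chevalley}
Suppose that $\alpha_i=0$ for all $i\in J$. Then for every dominant $\mu$,
\[
m^J_g(w_\mu^J)=\ell(w^J_\mu)!\cdot H_\mu(\kappa,z)\prod_{\substack{1\leq i<j\leq n\\ j>i+\sigma_i}}\frac{\alpha_i+\cdots+\alpha_{j-1}+(\sigma_i-\sigma_j)z}{j-i}.
\]
In particular, taking $J=\emptyset$,
\[
m_g(w_\mu)=\ell(w_\mu)!\cdot H_\mu(\kappa,z)\prod_{1\leq i<j\leq n}\frac{\alpha_i+\cdots+\alpha_{j-1}}{j-i}.
\]
\end{theorem}

Theorem \ref{thm:macdonald} concerns arbitrary elements $w$ of the affine symmetric group $\aS_n\subset\eS_n$. Define polynomials $\mf P_w$ in variables $y_i=y_{i+n}$ by $\mf P_e=1$ and
\begin{equation} \label{eq:padded}
\mf P_{s_iw}=y_i\cdot\frac{y_{i+1}\mf P_w-y_i\,s_i(\mf P_w)}{y_{i+1}-y_i}\qquad\text{when }s_iw>w,
\end{equation}
where $s_i$ exchanges $y_i$ and $y_{i+1}$. We check in Section \ref{sec:macdonald} that these are well defined. For $w\in S_n$, the polynomial $\mf P_w$ is the padded Schubert polynomial \cite{duality} of $w_0w^{-1}$ with its $x$-variables set to $1$.

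\begin{theorem} \label{thm:macdonald}
Let $\wt(v\lessdot w)=1+az+b(2-z)$. For every $w\in\aS_n$, the polynomial $\mf P_w$ has nonnegative integer coefficients, and
\[
m_{\wt}(w)=\ell(w)!\cdot\mf P_w(1,\ldots,1).
\]
In particular, this count is the same for all $z$.
\end{theorem}

\begin{ex} \label{ex:specializations}
The earlier results arise as follows.
\begin{enumerate}
\item At $\mu=0$, Theorem \ref{thm:main} gives (\ref{eq:GG}) for four of the six choices of the two vanishing parameters. The other two follow by applying the antiautomorphism $v\mapsto vw_0$ of $S_n$, which exchanges $a$ and $c$. The theorem shows that these last two families do not extend to all $\mu$.

\item For $\mu=(1^k,0^{n-k})$, the elements below the $\tau_\nu$ are the bounded affine permutations, which form the dual of the circular Bruhat order \cite{KLS}. So (\ref{eq:GMP}) is the case $z=0$ of (\ref{eq:translations}) for this $\mu$.

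\item At $\mu=0$, Theorem \ref{thm:chevalley} is a statement about $S_n$. Its case $J=\emptyset$ is \cite[Theorem 1.3]{GG}, and its case $z=0$ is Stembridge's formula for parabolic quotients \cite{Stembridge} in type $A$.

\item Restricting Theorem \ref{thm:macdonald} to $S_n$ and applying the antiautomorphism $w\mapsto w_0w^{-1}$ gives \cite[Theorem 1.4]{GG}.
\end{enumerate}
\end{ex}

At $z=0$ the numbers $m_g(w)$ are degrees of affine Schubert varieties, and their factorization reflects the tensor product structure of affine Demazure modules found by Fourier and Littelmann \cite{FL}. We claim no novelty for that specialization.

Section \ref{sec:background} fixes notation. Theorems \ref{thm:chevalley}, \ref{thm:hyperplane} and \ref{thm:macdonald} are proven in Sections \ref{sec:chevalley}, \ref{sec:hyperplane} and \ref{sec:macdonald} respectively. Section \ref{sec:main} deduces Theorem \ref{thm:main}, and also proves the converse of (\ref{eq:GG}) for nonnegative parameters.

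\section{Background and definitions} \label{sec:background}

\subsection{Affine Bruhat order}

We refer to \cite[Chapters 2 and 8]{BB} and \cite{LLMS} for the standard facts below. Congruences are modulo $n$.

For $i\not\equiv j$, the reflection $t_{ij}$ exchanges $i+mn$ with $j+mn$ for all $m\in\Z$; we always take $i<j$. The elements $s_i=t_{i,i+1}$ generate the Coxeter group $\aS_n$, and $\eS_n$ is the disjoint union of the cosets $\pi^k\aS_n$, where $\pi(i)=i+1$. An \emph{inversion} of $w$ is a pair $i<j$ with $w(i)>w(j)$, taken up to $(i,j)\sim(i+n,j+n)$. The \emph{length} $\ell(w)$ is the number of inversions, and it equals $\sum_{1\leq i<j\leq n}|\lfloor (w(j)-w(i))/n\rfloor|$. Hence
\begin{equation} \label{eq:lengths}
\ell(\tau_\nu)=\sum_{i<j}|\nu_i-\nu_j|,\qquad \ell(w_0\tau_\nu)=\sum_{i<j}|1+\nu_i-\nu_j|.
\end{equation}

The covering relations of the Bruhat order are $v\lessdot vt_{ij}$ with $\ell(vt_{ij})=\ell(v)+1$. This holds exactly when $v(i)<v(j)$ and no $k$ with $i<k<j$ has $v(i)<v(k)<v(j)$. In particular $j-i=1+b+d$. The minimal elements are the powers of $\pi$. We use the \emph{lifting property} in the following form: if $w=w's_r>w'$, then the elements covered by $w$ are $w'$ and the elements $v's_r$ with $v'\lessdot w'$ and $v's_r>v'$.

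\begin{prop} \label{prop:symmetries}
Let $v\lessdot w=vt_{ij}$.
\begin{enumerate}
\item Left multiplication by $\pi$ preserves $i,j,a,b,c,d$. Conjugation by $\pi$ sends $s_r$ to $s_{r+1}$ and preserves $a,b,c,d$.
\item Inversion is an automorphism of the order. It exchanges $a$ with $d$ and $b$ with $c$.
\item Define periodic functions $\lambda_u(r)=\#\{k<r\mid u(k)>u(r)\}$ and $\lambda'_u(r)=\#\{k>r\mid u(k)<u(r)\}$. Then
\begin{gather*}
\lambda_v(i)-\lambda_v(j)=a-b,\qquad \lambda'_v(i)-\lambda'_v(j)=d-c,\\
\lambda_w(j)-\lambda_w(i)=1+a+b.
\end{gather*}
\end{enumerate}
\end{prop}
\begin{proof}
Parts (1) and (2) come from translating and transposing the graph of $v$. The first two identities of (3) are immediate from the description of covers.

For the third, we check that the four regions of Definition \ref{def:weights} contain as many points of the graph of $w$ as of the graph of $v$. The two permutations differ only at positions congruent to $i$ or $j$. Suppose $i<k<j$. If $k\equiv i$, then $v(k)>v(i)$, which forces $v(k)>v(j)$; also $w(k)>w(i)=v(j)$. Similarly, if $k\equiv j$, then $v(k)$ and $w(k)$ are both less than $v(i)$. This proves the claim for $b$ and $d$, and shows that $w(k)$ is never between $v(i)$ and $v(j)$. The claim for $a$ and $c$ follows from (2). Therefore the positions counted by $\lambda_w(j)$ but not by $\lambda_w(i)$ are $i$ itself, $a$ positions before $i$, and $b$ positions between $i$ and $j$.
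\end{proof}

\subsection{Affine divided differences}

Let $K$ be a field of characteristic zero containing the $\alpha_i$ and $z\neq0$. The identities we prove for $g$ are polynomial in these parameters, so they will hold for $z=0$ as well. Let
\[
\Lambda=K[x_1,\ldots,x_n,p_1,p_2,\ldots],\qquad \deg x_i=1,\quad \deg p_k=k,
\]
and put $x_{i+n}=x_i$. For a set $S\subset\Z$ which differs from $\Z_{\leq0}$ in finitely many elements, let
\[
p_k(S)=p_k+\sum_{i\in S,\ i>0}x_i^k-\sum_{i\notin S,\ i\leq0}x_i^k.
\]
The group $\eS_n$ acts on $\Lambda$ by $w(x_i)=x_{w(i)}$ and $w(p_k(S))=p_k(w(S))$. This is a lift of the action used by Lee \cite{Lee} to define affine Schubert polynomials. The elements fixing every $x_i$ are the translations, and $\tau_\nu(p_k)=p_k+\sum_i\nu_ix_i^k$. So the action is faithful. By Dedekind's lemma, the elements of $\eS_n$ are then linearly independent as operators with coefficients in $K(x)=K(x_1,\ldots,x_n)$.

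The divided differences $N_i=(x_i-x_{i+1})^{-1}(1-s_i)$ act on $\Lambda$, lower degrees by one, square to zero, and satisfy the braid relations. For a reduced expression $w=\pi^ks_{i_1}\cdots s_{i_\ell}$, set $N_w=\pi^kN_{i_1}\cdots N_{i_\ell}$. Then $N_vN_w$ equals $N_{vw}$ if $\ell(vw)=\ell(v)+\ell(w)$, and is zero otherwise. Expanding the product gives
\begin{equation} \label{eq:triangular}
N_w=\sum_{v\leq w}q_{v,w}\,v,\qquad q_{v,w}\in K(x),\qquad q_{w,w}=\prod_{(i,j)}\frac1{x_{w(i)}-x_{w(j)}},
\end{equation}
where $(i,j)$ runs over the inversions of $w$. Thus the $N_w$ are also linearly independent over $K(x)$. We will need the classical formula \cite{Macdonald}
\begin{equation} \label{eq:Nw0}
N_{w_0}F=\sum_{u\in S_n}u\left(\frac{F}{\prod_{1\leq i<j\leq n}(x_i-x_j)}\right).
\end{equation}
All these operators extend to formal power series. We write $\eps F$ for the constant term of $F$.

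If $h\in\Lambda$ is homogeneous of degree one, define the scalar $h[i,j]$ by
\[
h-t_{ij}(h)=h[i,j]\,(x_i-x_j).
\]
For $h=\sum_{r=1}^n\phi(r)x_r$, with $\phi$ of period $n$, we have $h[i,j]=\phi(i)-\phi(j)$. For $h=p_1(\Z_{\leq r})$, the scalar $h[i,j]$ is the number of $k\equiv r$ with $i\leq k<j$.

\section{Proof of Theorem \ref{thm:chevalley}} \label{sec:chevalley}

As in \cite{GG}, where the approach is credited to Stanley, we realize the weights $g$ by an operator $M+zR$. We then compute its exponential applied to $1$, and show that sums of translations act on this series by multiplication.

Let $R$ be the derivation of $\Lambda$ with $Rx_i=-x_i^2$ and $Rp_k=-kp_{k+1}$. Since $Rp_k(S)=-kp_{k+1}(S)$ for every $S$, it commutes with $\eS_n$. Put
\[
M_k=\sum_{r=0}^{n-1}\alpha_r\,p_k(\Z_{\leq r})=\kappa p_k+\sum_{i=1}^n\beta_ix_i^k,\qquad \beta_i=\alpha_i+\cdots+\alpha_{n-1},
\]
with $\beta_n=0$. Identifying elements of $\Lambda$ with multiplication operators, we set $T=M_1+zR$. Note that $M_1[i,j]=\alpha_i+\cdots+\alpha_{j-1}$.

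Part (1) of the next lemma is the Chevalley formula of Kostant and Kumar \cite{KK}. Part (2) takes the place of the formula for $R$ on Schubert polynomials in \cite{GG}.

\begin{lemma} \label{lem:commutation}
Let $w\in\eS_n$. In the following, sums are over $v=wt_{ij}\lessdot w$.
\begin{enumerate}
\item If $h$ is homogeneous of degree one, then $N_wh=w(h)N_w+\sum h[i,j]N_v$.
\item There is a linear form $L_w$ in $x_1,\ldots,x_n$ such that
\[
N_wR=RN_w+L_wN_w+\sum(b-d)N_v.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are clear when $\ell(w)=0$. Otherwise write $w=w's_r>w'$ and use induction. If $v'=w't_{i'j'}\lessdot w'$, then $N_{v'}N_r=0$ unless $v's_r>v'$. In that case $N_{v'}N_r=N_v$, where $v=v's_r=wt_{ij}$ with $i=s_r(i')$ and $j=s_r(j')$. Here $i<j$, because $t_{i'j'}\neq s_r$. By the lifting property, these $v$ together with $w'$ are the elements covered by $w$.

Part (1) now follows from the relation $N_rh=s_r(h)N_r+h[r,r+1]$ and the equality $(s_rh)[i',j']=h[i,j]$.

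For (2), apply $R$ to $(x_r-x_{r+1})N_rF=F-s_rF$. This gives $N_rR=RN_r-hN_r$ with $h=x_r+x_{r+1}$. Hence
\[
N_wR=RN_w+(L_{w'}-w'(h))N_w+\sum_{v'\lessdot w'}\big(b'-d'-h[i',j']\big)N_{v'}N_r,
\]
where $b',d'$ belong to the cover $v'\lessdot w'$. The cover $w'\lessdot w$ has $b=d=0$. So it remains to prove, when $v's_r>v'$, that
\begin{equation} \label{eq:bd}
b-d=b'-d'-\chi(i')+\chi(j'),
\end{equation}
where $\chi$ is the indicator function of the residues $r$ and $r+1$.

The two covers exchange the same values $v'(i')<v'(j')$. We compare the values of $v$ at positions strictly between $i$ and $j$ with the values of $v'$ at positions strictly between $i'$ and $j'$. Since $i'$ and $j'$ lie in different orbits of $s_r$, the only changes are the following.
\begin{itemize}
\item If $i'\equiv r$, the value $v'(i'+1)$ is lost. It exceeds $v'(i')$, so it was counted by $b'$.
\item If $i'\equiv r+1$, the value $v'(i'-1)$ is gained. It is less than $v'(i')$, so it is counted by $d$.
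\item If $j'\equiv r+1$, the value $v'(j'-1)$ is lost. It is less than $v'(j')$, so it was counted by $d'$.
\item If $j'\equiv r$, the value $v'(j'+1)$ is gained. It exceeds $v'(j')$, so it is counted by $b$.
\end{itemize}
Each of the first two changes contributes $-1$ to $b-d$, and each of the last two contributes $+1$. This proves (\ref{eq:bd}).
\end{proof}

Combining the two parts, we obtain
\begin{equation} \label{eq:T}
N_wT-TN_w=L'_wN_w+\sum_{v\lessdot w}g(v\lessdot w)N_v,
\end{equation}
where $L'_w=w(M_1)-M_1+zL_w$ is a linear form in $x_1,\ldots,x_n$.

Now let $X_i=1+zx_i$, and define the power series
\[
E=\exp\left(\sum_{k\geq1}\frac{(-z)^{k-1}}{k}M_k\right).
\]
The two expressions for $M_k$ show that
\begin{equation} \label{eq:E}
\begin{gathered}
s_i(E)=(X_{i+1}/X_i)^{\alpha_i/z}E,\qquad \tau_\nu(E)=E\prod_{i=1}^nX_i^{\kappa\nu_i/z},\\
E=E'\prod_{i=1}^nX_i^{\beta_i/z}.
\end{gathered}
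\end{equation}
Here $E'$ is a series in the $p_k$ alone, so it is $S_n$-invariant, and $\eps E'=1$.

\begin{lemma} \label{lem:count}
For all $w\in\eS_n$ we have $m_g(w)=\ell(w)!\cdot\eps N_wE$.
\end{lemma}
\begin{proof}
Both $T$ and $L'_w$ raise degrees, so (\ref{eq:T}) gives $\eps N_wT=\sum_{v\lessdot w}g(v\lessdot w)\,\eps N_v$. By induction, $m_g(w)=\eps N_wT^{\ell(w)}1$.

Since $RM_k=-kM_{k+1}$, we have $TE=\sum_{k\geq1}(-z)^{k-1}M_kE$. The same series results from applying to $E$ the derivation which multiplies each homogeneous element by its degree. So the homogeneous components of $E$ satisfy $TE_{\ell-1}=\ell E_\ell$, and $T^\ell1=\ell!E_\ell$. Finally, $\eps N_w$ vanishes in all degrees other than $\ell(w)$.
\end{proof}

For dominant $\mu$, let $Z_\mu=\sum_{\nu\in S_n\mu}N_{\tau_\nu}$. We write $Z_k$ for $Z_{\omega_k}$, where $\omega_k=(1^k,0^{n-k})$. For $I\subseteq\Z/n\Z$, we write $\tau_I$ for the translation by the indicator vector of $I$. The fact that $Z_\mu$ commutes with the $x_i$ is due to Peterson (see \cite{Lam}); we include a proof of the form we need.

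\begin{lemma} \label{lem:central}
For $1\leq k<n$,
\[
Z_k=\sum_{|I|=k}\ \prod_{i\in I,\ j\notin I}\frac1{x_i-x_j}\cdot\tau_I.
\]
If $\mu$ is dominant and $\mu_n=0$, then $Z_\mu=\prod_kZ_k^{\mu_k-\mu_{k+1}}$ and $N_{w_\mu}=N_{w_0}Z_\mu$.
\end{lemma}
\begin{proof}
The inversions of $\tau_I$ are the pairs $(i,j)$ with $i\in I$, $j\notin I$ and $i<j<i+n$. Let $h$ be a linear form in the $x_i$. By Lemma \ref{lem:commutation}(1),
\[
Z_kh-hZ_k=\sum_{|I|=k}\ \sum_{v=\tau_It_{ij}\lessdot\tau_I}h[i,j]N_v.
\]
Given a term of this sum, put $I'=(I\setminus\{i\})\cup\{j\}$. Then $v=\tau_{I'}t_{j,i+n}$, and $\tau_{I'}$ covers $v$ because it has the same length as $\tau_I$. This pairs off the terms, and paired terms cancel since $h[j,i+n]=-h[i,j]$. So $Z_k$ commutes with every $x_i$. By linear independence, only translations occur in its expansion in group elements.

The condition $i\leq w(i)\leq i+n$ for all $i$ is preserved when an inversion is undone, so it holds for every $w\leq\tau_I$. A translation $w\leq\tau_I$ is therefore some $\tau_{I'}$. We have $|I'|=k$, since $w$ lies in the same coset of $\aS_n$ as $\tau_I$, and comparing lengths gives $I'=I$. The formula for $Z_k$ now follows from (\ref{eq:triangular}).

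Let $\nu\in S_n\mu$ and $|I|=k$. By (\ref{eq:lengths}), the lengths of $\tau_\nu$ and $\tau_I$ add exactly when $\nu_i\geq\nu_j$ for all $i\in I$ and $j\notin I$. The products arising in this way are the translations by elements of $S_n(\mu+\omega_k)$. Each arises once, since $I$ must be the set of positions of the $k$ largest entries. Thus $Z_\mu Z_k=Z_{\mu+\omega_k}$. Likewise, the lengths of $w_0$ and $\tau_\nu$ add exactly when $\nu$ is dominant, which gives the last claim.
\end{proof}

\begin{lemma} \label{lem:vandermonde}
For $\gamma_1,\ldots,\gamma_n\in K$ we have
\[
\eps N_{w_0}\prod_{i=1}^nX_i^{\gamma_i/z}=\prod_{i<j}\frac{\gamma_i-\gamma_j}{j-i}.
\]
\end{lemma}
\begin{proof}
The coefficient of $x^r$ in $(1+zx)^{\gamma/z}$ is a polynomial $B_r(\gamma)$ with leading term $\gamma^r/r!$. By (\ref{eq:Nw0}), $\eps N_{w_0}$ sends a monomial to zero unless its exponents are a permutation of $(n-1,\ldots,1,0)$, in which case it gives the sign of that permutation. So the left side is $\det(B_{n-j}(\gamma_i))$. Column operations turn this into $\det(\gamma_i^{n-j}/(n-j)!)$, which is the right side.
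\end{proof}

\begin{lemma} \label{lem:eigen}
Let $\mu$ be dominant with $\mu_n=0$. There is a symmetric power series $\Gamma_\mu(x_1,\ldots,x_n)$, with constant term $H_\mu(\kappa,z)$, such that $Z_\mu(FE)=\Gamma_\mu FE$ for every power series $F$ in $x_1,\ldots,x_n$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:central} it suffices to treat $Z_k$. Translations fix $F$, so (\ref{eq:E}) gives $Z_k(FE)=\Gamma FE$ with
\[
\Gamma=\sum_{|I|=k}\frac{\prod_{i\in I}X_i^{\kappa/z}}{\prod_{i\in I,\ j\notin I}(x_i-x_j)}.
\]
Take $\gamma_i=\kappa+(k-i)z$ for $i\leq k$ and $\gamma_j=(n-j)z$ for $j>k$. Summing first over $S_k\times S_{n-k}$ in (\ref{eq:Nw0}), and evaluating two Vandermonde determinants in the $X_i$, we find
\[
N_{w_0}\prod_iX_i^{\gamma_i/z}=z^{\binom k2+\binom{n-k}2}\,\Gamma.
\]
Thus $\Gamma$ is a symmetric power series. In Lemma \ref{lem:vandermonde}, each pair with $i<j\leq k$ or $k<i<j$ contributes a factor $z$. Hence
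\[
\eps\Gamma=\prod_{i\leq k<j}\frac{\kappa+\big((k-i)-(n-j)\big)z}{j-i}.
\]
Reindexing the numerators and the denominators separately shows that this is $H_{\omega_k}(\kappa,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chevalley}]
Adding $(1,\ldots,1)$ to $\mu$ multiplies $w_\mu$ on the left by $\pi^n$, so we may assume that $\mu_n=0$.

For $i\in J$, equation (\ref{eq:E}) gives $s_i(E)=E$, so $N_iE=0$. By Lemma \ref{lem:count}, $m_g(w)=0$ whenever $w\notin\eS_n^J$. Induction on length, using the recurrence $m_g(w)=\sum_{v\lessdot w}g(v\lessdot w)m_g(v)$, then shows that $m^J_g=m_g$ on $\eS_n^J$.

Let $w_J$ be the longest element of $\langle s_i\mid i\in J\rangle$, so that $N_{w_\mu}=N_{w_\mu^J}N_{w_J}$, and let $F=\prod_iX_i^{\sigma_i}$. Applying (\ref{eq:Nw0}) to each factor of this Young subgroup gives $N_{w_J}(FE)=z^{\ell(w_J)}E$. Now $N_{w_0}$ commutes with the $S_n$-invariant series $\Gamma_\mu E'$, so Lemmas \ref{lem:central}, \ref{lem:eigen} and \ref{lem:vandermonde} give
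\begin{align*}
z^{\ell(w_J)}\eps N_{w_\mu^J}E&=\eps N_{w_0}Z_\mu(FE)\\
&=H_\mu(\kappa,z)\cdot\eps N_{w_0}\prod_iX_i^{\beta_i/z+\sigma_i}\\
&=H_\mu(\kappa,z)\prod_{i<j}\frac{\beta_i-\beta_j+(\sigma_i-\sigma_j)z}{j-i}.
\end{align*}
There are $\ell(w_J)$ pairs with $i<j\leq i+\sigma_i$, and each contributes a factor $z$. Cancelling these and applying Lemma \ref{lem:count} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:hyperplane}} \label{sec:hyperplane}

Fix a dominant $\mu$, with $\mu_n=0$ as before, and put
\[
\psi(v)=\sum_{\nu\in S_n\mu}m_g(v,\tau_\nu).
\]
The next lemma lets us change the weights without changing $\psi$. It is an analogue of the transition identity for affine Stanley symmetric functions \cite{LS}. For $z=0$ and $\mu=\omega_k$ it is closely related to \cite[Lemma 3.4]{GMP}.

\begin{lemma} \label{lem:balance}
For every $v\in\eS_n$ and every function $\phi:\Z\to K$ of period $n$,
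\[
\sum_{w=vt_{ij}\gtrdot v}\big(\phi(i)-\phi(j)\big)\psi(w)=0.
\]
\end{lemma}
\begin{proof}
Let $\mathbb A$ be the free left $K[x]$-module spanned by the operators $N_w$, and let $\mf m=(x_1,\ldots,x_n)\subset K[x]$. For an operator $Y$, write $\ad(Y)=YT-TY$. This is a derivation, and $\ad(q)=-zR(q)\in\mf m$ for $q\in K[x]$. By (\ref{eq:T}), $\ad$ preserves both $\mathbb A$ and $\mf m\mathbb A$, and
\[
Y_r:=\ad^r(Z_\mu)\equiv\sum_{\ell(w)=\ell(\tau_\mu)-r}\psi(w)N_w\pmod{\mf m\mathbb A}.
\]
If $Y$ commutes with $K[x]$, then so does $\ad(Y)$, as one sees by applying $\ad$ to $Yq=qY$. By Lemma \ref{lem:central}, each $Y_r$ therefore commutes with $K[x]$.

Let $h=\sum_{k=1}^n\phi(k)x_k$. Then $Y_rh=hY_r\in\mf m\mathbb A$. On the other hand, Lemma \ref{lem:commutation}(1) shows that $\mf m\mathbb Ah\subseteq\mf m\mathbb A$ and that
\[
Y_rh\equiv\sum_{\ell(w)=\ell(\tau_\mu)-r}\psi(w)\sum_{v=wt_{ij}\lessdot w}\big(\phi(i)-\phi(j)\big)N_v\pmod{\mf m\mathbb A}.
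\]
So the coefficient of each $N_v$ on the right is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyperplane}]
By Lemma \ref{lem:count}, the left side of (\ref{eq:translations}) equals $\ell(\tau_\mu)!\cdot\eps Z_\mu E$. So (\ref{eq:translations}) follows from Lemma \ref{lem:eigen}.

Suppose that $z_A+z_B+z_C+z_D=2$. Specialize $g$ at $\alpha_i=1$ and $z=\zeta$, so that $\kappa=n$ and $g=1+b+d+(b-d)\zeta$. For $v\lessdot w=vt_{ij}$, Proposition \ref{prop:symmetries}(3) gives
\[
f(v\lessdot w)-g(v\lessdot w)=(a-b)z_A+(c-d)z_C=\phi_v(i)-\phi_v(j),
\]
where $\phi_v=z_A\lambda_v-z_C\lambda'_v$. This function is periodic and depends only on $v$. By Lemma \ref{lem:balance}, whenever $\ell(v)<\ell(\tau_\mu)$ we have
\[
\psi(v)=\sum_{w\gtrdot v}g(v\lessdot w)\psi(w)=\sum_{w\gtrdot v}f(v\lessdot w)\psi(w).
\]
Downward induction on $\ell(v)$ gives $\psi(v)=\sum_\nu m_f(v,\tau_\nu)$ for all $v$. Taking $v$ minimal and using (\ref{eq:translations}) proves the identity for $f$.

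For the converse, take $n=2$ and $\mu=(1,-1)$. The two translations are $s_0s_1$ and $s_1s_0$. Each covers both $s_0$ and $s_1$, once with weight $1+z_A+z_C$ and once with weight $1+z_B+z_D$. The identity reads $2(2+z_A+z_B+z_C+z_D)=8$, which forces the sum to be $2$.
\end{proof}

\section{Proof of Theorem \ref{thm:macdonald}} \label{sec:macdonald}

In this section we take $\alpha_i=1$ and $z=1$ in the definitions of $g$, $X_i$ and $E$. Then $g=1+2b$, $X_i=1+x_i$ and $s_i(E)=(X_{i+1}/X_i)E$.

Put $y_i=1/X_i$. For a polynomial $P$ in the $y_i$, we compute
\[
N_i(PE)=y_i\cdot\frac{y_{i+1}P-y_i\,s_i(P)}{y_{i+1}-y_i}\cdot E.
\]
Hence the recursion (\ref{eq:padded}) is consistent, with solution $\mf P_w=E^{-1}N_wE$. For $w\in S_n$, the factorization $E=E'\prod_iX_i^{n-i}$ gives
\[
\mf P_w=\mf S_{w_0w^{-1}}(X_1,\ldots,X_n)\prod_iX_i^{i-n},
\]
where $\mf S_u=N_{u^{-1}w_0}\prod_ix_i^{n-i}$ is the Schubert polynomial. This is the specialized padded Schubert polynomial described in the introduction.

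The proof of \cite[Theorem 1.4]{GG} uses a symmetry of $\mf S_w(1,\ldots,1)$ coming from Macdonald's reduced word identity. We use instead the following affine version of Knutson's co-transition formula \cite{Knutson}.

\begin{lemma} \label{lem:cotransition}
If $w\in\aS_n$ and $\lambda_w(r)>0$, then
\[
\mf P_w=y_{w(r)}\Bigg(\sum_{\substack{wt_{ij}\lessdot w\\ j\equiv r}}\mf P_{wt_{ij}}-\sum_{\substack{wt_{ij}\lessdot w\\ i\equiv r}}\mf P_{wt_{ij}}\Bigg).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:commutation}(1) with $h=x_r$, the claim is equivalent to $N_w(X_rE)=0$.

Let $k<r$ be maximal with $w(k)>w(r)$. Since $w(k+n)>w(k)$, we have $r<k+n$, so $k,\ldots,r$ are distinct modulo $n$. Also $w(k)>w(l)$ for $k<l\leq r$. Multiplying $w$ on the right by $s_k,\ldots,s_{r-1}$ in turn therefore lowers the length at each step. Thus $N_w=N_{w'}N_{r-1}\cdots N_k$ for some $w'$.

We have $N_lE=E/X_l$ for all $l$. For $k\leq l\leq r-2$, the reflection $s_l$ fixes $X_k,\ldots,X_{l-1}$ and $X_r$. It follows that
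\[
N_{r-2}\cdots N_k(X_rE)=\frac{X_rE}{X_k\cdots X_{r-2}},
\]
where both products are empty if $k=r-1$. The numerator and denominator are both fixed by $s_{r-1}$, so $N_{r-1}$ sends this series to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:macdonald}]
Let $w\neq e$. Choose an inversion $(k,l)$ of $w$, and choose $r\geq l$ with $w(r)$ minimal. Then $\lambda_w(r)>0$, and no inversion of $w$ begins at $r$. For this $r$ the second sum in Lemma \ref{lem:cotransition} is empty. By induction, $\mf P_w$ has nonnegative integer coefficients.

Write $G_w=\mf P_w(1,\ldots,1)=\eps N_wE$. Lemma \ref{lem:count} gives
\begin{equation} \label{eq:rec1}
\ell(w)G_w=\sum_{v\lessdot w}(1+2b)G_v.
\end{equation}
Next, set every $y_i=1$ in Lemma \ref{lem:cotransition}, multiply by $\lambda_w(r)$, and sum over $1\leq r\leq n$. Since $\sum_r\lambda_w(r)=\ell(w)$, Proposition \ref{prop:symmetries}(3) gives
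\begin{equation} \label{eq:rec2}
\ell(w)G_w=\sum_{v=wt_{ij}\lessdot w}\big(\lambda_w(j)-\lambda_w(i)\big)G_v=\sum_{v\lessdot w}(1+a+b)G_v.
\end{equation}
Now let $z$ again denote the parameter in the theorem. We have
\[
\wt=(1-z)(1+2b)+z(1+a+b).
\]
So (\ref{eq:rec1}) and (\ref{eq:rec2}) yield $\ell(w)G_w=\sum_{v\lessdot w}\wt(v\lessdot w)G_v$, and $m_{\wt}(w)=\ell(w)!\,G_w$ follows by induction on length.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

On the hyperplane $z_A+z_B+z_C+z_D=2$ we use the coordinates $\zeta$, $\eta=z_A+z_C-1$ and $\theta=z_A+z_D-1$, so that
\begin{equation} \label{eq:coordinates}
\begin{aligned}
2z_A&=1+\zeta+\eta+\theta, &\qquad 2z_B&=1+\zeta-\eta-\theta,\\
2z_C&=1-\zeta+\eta-\theta, & 2z_D&=1-\zeta-\eta+\theta.
\end{aligned}
\end{equation}
We also put $\delta=\eta-\zeta\theta$. By Proposition \ref{prop:symmetries}(2), $m_f(w^{-1})$ is obtained from $m_f(w)$ by the substitution
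\begin{equation} \label{eq:inverse}
z_A\leftrightarrow z_D,\quad z_B\leftrightarrow z_C;\qquad (\zeta,\eta,\theta,\delta)\mapsto(-\zeta,-\eta,\theta,-\delta).
\end{equation}
For $\mu^*=(-\mu_n,\ldots,-\mu_1)$ we have $w_\mu^{-1}=w_{\mu^*}$ and $H_{\mu^*}(n,-\zeta)=H_\mu(n,\zeta)$. So the set of points of the hyperplane at which the identity of Theorem \ref{thm:main} holds for all $n$ and $\mu$ is stable under (\ref{eq:inverse}).

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the two conditions hold. There are four cases. If $z_A=z_C=0$, then $f$ is the specialization of $g$ at $\alpha_i=1$ and $z=\zeta$, and Theorem \ref{thm:chevalley} applies. If $z_C=z_D=0$, then $\zeta=1$. By Theorem \ref{thm:macdonald} and Proposition \ref{prop:symmetries}(1), $m_f(w_\mu)$ then equals its value at $(z_A,z_B)=(0,2)$, which belongs to the first case. The cases $z_B=z_D=0$ and $z_A=z_B=0$ follow from these two by (\ref{eq:inverse}).

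For the converse we need only $n=3$. Here
\[
m_f(s_1s_2)=2+z_A+z_B,\qquad m_f(s_2s_1)=2+z_C+z_D,
\]
and $m_f(w_0)$ is the sum of these. So the case $\mu=0$ forces $z_A+z_B+z_C+z_D=2$, and the three values become $3+\zeta$, $3-\zeta$ and $6$.

The following table computes $m_f$ at $[4,3,-1]=\pi^{-2}w_{(1,1,0)}$. In each row, the values $m_f(v)$ are obtained from earlier ones by conjugating by $\pi$ and applying (\ref{eq:inverse}).
\[
\begin{array}{l|ll|l}
w & v\lessdot w & f(v\lessdot w) & m_f(w)\\ \hline
s_0s_1s_2 & s_0s_1 & 1+2z_A+z_C & 21+9\zeta\\
\ =[2,4,0] & s_0s_2 & 1+z_A+z_B & \\
 & s_1s_2 & 1+2z_B+z_D & \\ \hline
s_2s_0s_1s_2 & s_2s_0s_1 & 1+3z_A+z_C & 18(3+\zeta)^2\\
\ =[3,4,-1] & s_2s_0s_2 & 1+2z_A+z_B+z_C & \\
 & s_2s_1s_2 & 1+z_A+2z_B+z_D & \\
 & s_0s_1s_2 & 1+3z_B+z_D & \\ \hline
s_0s_1s_2s_1 & s_0s_1s_2 & 1+z_C & 9(9-\zeta^2+\delta)\\
\ =[4,2,0] & s_0s_2s_1 & 1+z_A & \\
 & s_1s_2s_1 & 1+2z_B+2z_D & \\ \hline
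s_2s_0s_1s_2s_1 & s_2s_0s_1s_2 & 1 & 9(3+\zeta)(21-\zeta^2)\\
\ =[4,3,-1] & s_2s_0s_2s_1 & 1+2z_A+z_C & \quad{}-9(3\eta+\theta)\delta\\
 & s_0s_1s_2s_1 & 1+2z_B+z_D &
\end{array}
\]
The identity requires the last value to be $5!\cdot\frac{3(3+\zeta)}2=180(3+\zeta)$. Together with its image under (\ref{eq:inverse}), this says
\[
(3+\zeta)(1-\zeta^2)=(3\eta+\theta)\delta,\qquad (3-\zeta)(1-\zeta^2)=(3\eta-\theta)\delta.
\]
Hence $\eta\delta=1-\zeta^2$ and $\theta\delta=\zeta(1-\zeta^2)$, and so $\delta^2=(1-\zeta^2)^2$.

If $\zeta=\pm1$, then $\delta=0$, so $\eta=\zeta\theta$. By (\ref{eq:coordinates}), either $z_C=z_D=0$ or $z_A=z_B=0$. Otherwise $\delta=\pm(1-\zeta^2)$ is nonzero, so $\eta=\pm1$ and $\theta=\eta\zeta$. Then either $z_B=z_D=0$ or $z_A=z_C=0$. In every case $z_Az_D=z_Bz_C=0$.
\end{proof}

The same coordinates show that, even if only the finite groups $S_n$ are considered, no further nonnegative weights can be added to (\ref{eq:GG}).

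\begin{prop} \label{prop:finite}
If $n=4$ and $z_A+z_B+z_C+z_D=2$, then
\[
m_f(w_0)=6!+4(z_Az_Bz_C+z_Az_Bz_D+z_Az_Cz_D+z_Bz_Cz_D).
\]
Consequently, nonnegative real parameters satisfy $m_f(w_0)=\binom n2!$ for all $n$ if and only if they are of the form given in (\ref{eq:GG}).
\end{prop}
\begin{proof}
In length two, $m_f$ equals $3+\zeta$ on $2314$ and $1342$, equals $3-\zeta$ on $3124$ and $1423$, and equals $2$ on $2143$. In length three, $m_f(3214)=m_f(1432)=6$, and
\begin{align*}
m_f(2341)&=(2+2z_A+2z_B)(3+\zeta)+2(1+z_A+z_B)\\
&=2(2+\zeta)(4+\zeta),\\
m_f(3142)&=(1+z_A)(3-\zeta)+(1+z_C)(3+\zeta)+2(1+z_B+z_D)\\
&=13-\zeta^2+\delta.
\end{align*}
The values at $4123$ and $2413$ follow from (\ref{eq:inverse}).

The antiautomorphism $v\mapsto w_0v$ exchanges $b$ and $d$ and preserves $a$ and $c$. So $m_f(v,w_0)$ is $m_f(w_0v)$ with $\zeta$ and $\theta$ exchanged. Summing $m_f(v)m_f(v,w_0)$ over the six $v$ of length three gives
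\begin{align*}
m_f(w_0)&=24(8+\zeta^2)+24(8+\theta^2)+2(13-\zeta^2)(13-\theta^2)-2\delta^2\\
&=720+2(1-\zeta^2-\eta^2-\theta^2+2\zeta\eta\theta),
\end{align*}
which is the stated formula by (\ref{eq:coordinates}).

For the last claim, the case $n=3$ forces the parameters to sum to $2$. If they are nonnegative, the case $n=4$ then forces two of them to vanish. The other implication is (\ref{eq:GG}).
\end{proof}

\begin{remark}
Theorem \ref{thm:main} is a classification over $\C$, but its converse direction uses $\mu\neq0$. We do not determine whether some parameters outside (\ref{eq:GG}), not all nonnegative, satisfy $m_f(w_0)=\binom n2!$ for every $n$. Proposition \ref{prop:finite} confines any such parameters to a cubic surface.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

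\bibitem{FL} G. Fourier and P. Littelmann, Tensor product structure of affine Demazure modules and limit constructions, \emph{Nagoya Math. J.} 182 (2006), 171--198.

\bibitem{duality} C. Gaetz and Y. Gao, A combinatorial duality between the weak and strong Bruhat orders, \emph{J. Combin. Theory Ser. A} 171 (2020).

\bibitem{GG} C. Gaetz and Y. Gao, Padded Schubert polynomials and weighted enumeration of Bruhat chains, arXiv:1905.00047.

\bibitem{GT} C. Gaetz and K. Tung, The Sperner property for $132$-avoiding intervals in the weak order, arXiv:2006.16359.

\bibitem{GMP} G. Goel, O. McGough and D. Perkinson, Counting weighted maximal chains in the circular Bruhat order, arXiv:2108.03504.

\bibitem{Knutson} A. Knutson, Schubert polynomials, pipe dreams, equivariant classes, and a co-transition formula, arXiv:1909.13777.

\bibitem{KLS} A. Knutson, T. Lam and D. E. Speyer, Positroid varieties: juggling and geometry, \emph{Compos. Math.} 149 (2013), 1710--1752.

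\bibitem{KK} B. Kostant and S. Kumar, The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$, \emph{Adv. Math.} 62 (1986), 187--237.

\bibitem{Lam} T. Lam, Schubert polynomials for the affine Grassmannian, \emph{J. Amer. Math. Soc.} 21 (2008), 259--281.

\bibitem{LLMS} T. Lam, L. Lapointe, J. Morse and M. Shimozono, Affine insertion and Pieri rules for the affine Grassmannian, \emph{Mem. Amer. Math. Soc.} 208 (2010).

\bibitem{LS} T. Lam and M. Shimozono, A Little bijection for affine Stanley symmetric functions, arXiv:math/0601483.

\bibitem{Lee} S. J. Lee, Combinatorial description of the cohomology of the affine flag variety, arXiv:1506.02390.

\bibitem{Macdonald} I. G. Macdonald, \emph{Notes on Schubert polynomials}, LaCIM, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{PS} A. Postnikov and R. P. Stanley, Chains in the Bruhat order, \emph{J. Algebraic Combin.} 29 (2009), 133--174.

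\bibitem{Stembridge} J. R. Stembridge, A weighted enumeration of maximal chains in the Bruhat order, \emph{J. Algebraic Combin.} 15 (2002), 291--301.

\end{thebibliography}

\end{document}
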